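# Linearization without normal hyperbolicity, and the exact decay rates of a fluid-filled heavy top

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the generalized principle of linearized stability for semilinear parabolic equations to degenerate equilibria. We then determine the long-time behaviour of a heavy rigid body filled with a viscous fluid, for every inertia tensor, every centre of mass other than the fixed point, and all finite-energy data. Every weak solution converges to a single steady state. The rate is either exponential or exactly of order $t^{-1}$, $t^{-1/2}$ or $t^{-1/3}$. All three algebraic rates occur, but for a given body only at finitely many values of the vertical angular momentum. This answers both open questions of Cellarosi, Dutta and Mazzone.

## 1. Known and new results

### 1.1. Previous work

Prüss, Simonett and Zacher [2] proved exponential convergence near normally stable and normally hyperbolic manifolds of equilibria, assuming maximal regularity. Cellarosi, Dutta and Mazzone [1, Theorems 1 and 2] removed that assumption for semilinear equations. Matioc and Walker [3] extended the normally stable case to quasilinear equations in interpolation spaces. All these results require that zero is semisimple, that there is no other imaginary spectrum, and that the equilibria form a manifold tangent to the kernel. For gradient-like equations, degenerate equilibria are treated by the Łojasiewicz–Simon method [7, 8].

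For a fluid-filled body without gravitational torque, every weak solution converges exponentially [6]. For a heavy body with its centre of mass on a principal axis, Galdi, Mazzone and Mohebbi [4] constructed weak solutions and obtained convergence results without a rate. Galdi and Mazzone [5] analysed the upright top.

The strongest result I know for the heavy body is [1, Theorem 10]. It asserts exponential convergence when the centre of mass lies on the third principal axis, the moments of inertia do not satisfy $\lambda_1=\lambda_2\ne\lambda_3$, and the data avoid certain exceptional values. The authors ask whether their conditions on the data are necessary, and what happens when $\lambda_1=\lambda_2\ne\lambda_3$.

### 1.2. The abstract principle

Let $A$ be sectorial in a real Banach space $X$, with $\operatorname{Re}\sigma(A)>0$. Let $X_\alpha=D(A^\alpha)$, $0\le\alpha<1$, and let $F$ be a $C^1$ map from an open subset of $X_\alpha$ to $X$. Consider
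$$\dot u=\Phi(u):=F(u)-Au .$$
Let $\mathcal E$ be the set of equilibria. Fix $\bar u\in\mathcal E$, put $L=A-F'(\bar u)$, and let $B_r$ be the closed $X_\alpha$-ball of radius $r$ about $\bar u$. Put $\chi=1$ if $L$ has spectrum in $\{\operatorname{Re}\lambda<0\}$, and $\chi=0$ otherwise. We assume:

**(S)** $\sigma(L)\cap i\mathbb R$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity.

This is automatic if $A$ has compact resolvent. A *detector* is a bounded operator $\mathcal C$ from $X_\alpha$ to a Banach space such that $\mathcal Cw\neq0$ for every complex eigenvector $w$ of $L$ with eigenvalue in $i\mathbb R$.

**Theorem A.** *Assume (S), and let $\mathcal C$ be a detector. There are $\varepsilon,\rho_0>0$ such that the following holds for all $\rho\in(0,\rho_0]$, $\Lambda>0$ and $\theta\in(0,\frac12]$. Call a solution admissible if there is a nonincreasing $C^1$ function $H(t)\ge0$ such that*
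$$\|\mathcal C\dot u\|\le\varepsilon\|\dot u\|_\alpha+\Lambda(-\dot H)^{1/2},\qquad H^{1-\theta}\le\Lambda\|\dot u\|_\alpha \tag{1}$$
*whenever $t>0$ and $u(t)\in B_\rho$.*

*(a) An admissible global solution that stays in $B_\rho$ converges in $X_\alpha$ to an equilibrium. The rate is exponential if $\theta=\frac12$, and $O(t^{-\theta/(1-2\theta)})$ otherwise.*

*(b) For each $r\in(0,\rho]$ there is $\eta>0$ with the following property. An admissible maximal solution with $u(0)\in B_\eta$ is global and stays in $B_r$, provided that either $\chi=0$, or $\operatorname{dist}_{X_\alpha}(u(t),\mathcal E)\le\eta$ whenever $u(t)\in B_r$.*

*(c) Suppose that $\sigma(L)\cap i\mathbb R=\{0\}$ and that $0$ is semisimple. Let $\mathcal M\subset D(A)$ be a $C^1$ manifold with $T_{\bar u}\mathcal M=\ker L$, on which $\|\Phi(u)\|\lesssim\|u-\bar u\|_\alpha^{N-1}$ for some $N>2$. Then a solution converging to $\bar u$ either converges exponentially or satisfies, for large $t$,*
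$$\|\dot u\|_\alpha\lesssim\|u-\bar u\|_\alpha^{N-1},\qquad \|u-\bar u\|_\alpha\gtrsim t^{-1/(N-2)} .$$

Parts (a) and (b) allow singular sets of equilibria, Jordan blocks and nonzero imaginary eigenvalues. The dissipation $-\dot H$ need only control the part $\mathcal C\dot u$ of the velocity. The local stability and convergence statements of [1, Theorems 1 and 2] are the special case $H=0$; see Remark 1. We do not treat quasilinear equations.

### 1.3. The fluid-filled heavy top

The cavity $\Omega\subset\mathbb R^3$ is a bounded $C^3$ domain, and the fluid has density $1$ and viscosity $\nu>0$. In the body frame the equations are
$$\begin{gathered}
\partial_tv+\dot\omega\times x+v\cdot\nabla v+2\omega\times v=\nu\Delta v-\nabla \pi,\qquad \operatorname{div}v=0,\qquad v|_{\partial\Omega}=0,\\
\dot M+\omega\times M=c\times\gamma,\qquad \dot\gamma+\omega\times\gamma=0,\qquad|\gamma|=1,
\end{gathered}\tag{2}$$
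where $M=I\omega+mv$ and $mv=\int_\Omega x\times v\,dx$.

Here $I$ is the total inertia tensor. We assume only that it is symmetric and that $\eta\cdot I\eta>\int_\Omega|\eta\times x|^2dx$ for $\eta\ne0$. The vector $c\ne0$ is the weight times the position of the centre of mass. It is arbitrary here, whereas [1, 4, 5] take $c=\beta^2e_3$ along a principal axis.

The energy is
$$E=\tfrac12\big(\|v\|_2^2-mv\cdot I^{-1}mv\big)+\tfrac12M\cdot I^{-1}M-c\cdot\gamma .$$
A *weak solution* has $v\in C_w([0,\infty);L^2_\sigma)\cap L^2_{\rm loc}([0,\infty);H^1_0)$ and continuous $\omega,\gamma$. It solves (2) weakly and satisfies
$$E(t)+\nu\int_s^t\|\nabla v\|_2^2\le E(s)\qquad(t\ge s)$$
for $s=0$ and for almost every $s>0$. This class contains the weak solutions of [1, 4].

The vertical angular momentum $K=M\cdot\gamma$ is conserved. On the unit sphere define
$$J(\gamma)=\gamma\cdot I\gamma,\qquad a(\gamma)=\frac K{J(\gamma)},\qquad V_K(\gamma)=\frac{K^2}{2J(\gamma)}-c\cdot\gamma .$$
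The function $V_K$ is the classical amended potential. The steady states with momentum $K$ are $(v,\omega,\gamma)=(0,a(q)q,q)$, where $q$ is a critical point of $V_K$.

Define the *order* $N(q)$ as the least integer $N\ge2$ such that
$$\big(V_K-V_K(q)\big)_+^{\,1-1/N}\lesssim|\nabla V_K|\quad\text{near }q. \tag{3}$$
Only the positive part enters, so a degenerate critical point can have order $2$.

**Theorem B.**

*(i) Every critical point has order $2$, $3$, $4$ or $5$. For fixed $I$ and $c$, the set $\mathcal K$ of those $K$ for which $V_K$ has a critical point of order at least $3$ is finite.*

*(ii) Every weak solution converges to a steady state $(0,\bar\omega,q)$. Let $N=N(q)$ and $1\le p<\infty$. Either*
$$|\omega-\bar\omega|+|\gamma-q|+\|v\|_{W^{2,p}}+\|\partial_tv\|_\infty$$
*decays exponentially, or $N\ge3$ and, as $t\to\infty$,*
$$|\omega-\bar\omega|+|\gamma-q|\asymp t^{-\frac1{N-2}},\qquad \|v\|_{W^{2,p}}+\|\partial_tv\|_\infty\lesssim t^{-1-\frac1{N-2}} . \tag{4}$$

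*(iii) If $V_K$ has a critical point of order $N\geq3$, then some global strong solution with momentum $K$ satisfies (4) with this $N$. Hence all weak solutions with momentum $K$ converge exponentially if and only if $K\notin\mathcal K$.*

*(iv) Each of the orders $3,4,5$ occurs for an inertia tensor whose eigenvalues satisfy the strict triangle inequalities. In particular, the universal rate $O(t^{-1/3})$ is optimal.*

In the setting of [1] the answer is explicit.

**Corollary C.** *Let $I=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ and $c=|c|e_3$. All weak solutions with momentum $K$ converge exponentially, unless one of the following holds for some $i\in\{1,2\}$:*
$$K^2|\lambda_3-\lambda_i|=|c|\lambda_3^2\quad\text{and}\quad\lambda_i\notin[\tfrac34\lambda_3,\lambda_3]; \tag{5}$$
$$27(\lambda_3-\lambda_i)K^4=256\lambda_i^3|c|^2\quad\text{and}\quad\lambda_i<\tfrac34\lambda_3. \tag{6}$$
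*The exact rate $t^{-1/2}$ occurs if and only if (5) holds for some $i$. The exact rate $t^{-1}$ occurs if and only if (6) holds for some $i$. The rate $t^{-1/3}$ does not occur.*

This answers both questions of [1]. If $\lambda_1=\lambda_2\ne\lambda_3$, convergence is exponential for all but at most two values of $|K|$. Some restriction on the data is necessary exactly when $\lambda_1$ or $\lambda_2$ lies outside $[\frac34\lambda_3,\lambda_3]$.

The conditions printed in [1, Theorem 10] are $(\lambda_3-\lambda_i)K^2\ne|c|\lambda_3^2$ and $(\lambda_3-\lambda_i)K\ne4|c|^2$. They exclude some harmless values and miss some slow ones, for example (5) with $\lambda_i>\lambda_3$. So Corollary C also corrects that statement.

**Borrowed ideas.** We use the Łojasiewicz length argument [7, 8] (see [9] for related arc-length tests) and output injection from control theory [12]. Alternatives between slow and fast decay, in a self-adjoint setting, appear in [10].

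## 2. Proof of Theorem A

We use two standard facts from [11, §§3.3–3.5]. First, for $t>0$ the velocity $w=\dot u$ is continuous in $X_\alpha$. Passing to the limit in difference quotients shows that it is a mild solution of $\dot w+Aw=F'(u)w$.

Second, there is $\rho_1>0$ such that solutions starting in $B_{\rho_1}$ exist on $[0,2]$ and satisfy
$$\sup_{[0,2]}\|u-u_*\|_\alpha+\|\dot u(1)\|_\alpha\lesssim\|u(0)-u_*\|_\alpha\qquad(u_*\in\mathcal E\cap B_{\rho_1}). \tag{7}$$
This is the usual smoothing estimate for $(u-u_*)/\|u(0)-u_*\|_\alpha$, whose equation has a uniformly Lipschitz nonlinearity vanishing at zero. We take $\rho_0\le\rho_1/2$ and write $y(t)=\|\dot u(t)\|_\alpha$.

**Lemma 1.** *There are $\varepsilon,\rho_0,\kappa>0$ with the following property. Suppose that on $[t_0,t_1]$, where $t_0>0$, a solution lies in $B_{\rho_0}$ and satisfies $\|\mathcal C\dot u\|\le\varepsilon y+h$ with $h\ge0$ continuous. Then on this interval*
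$$y(t)\lesssim e^{-\kappa(t-t_0)}y(t_0)+\chi e^{-\kappa(t_1-t)}y(t_1)+\int_{t_0}^{t_1}e^{-\kappa|t-s|}h(s)\,ds, \tag{8}$$
*with a constant independent of $u,h,t_0,t_1$.*

*Proof.* Let $X=X^c\oplus X^h$ be the spectral splitting for $\sigma(L)\cap i\mathbb R$. Then $\dim X^c<\infty$. By the Hahn–Banach theorem there is a bounded map $\Pi$ into some $\mathbb R^k$ that is injective on $\mathcal CX^c$.

We apply the Hautus test and the pole-shifting theorem [12]: if a real matrix $C_0$ annihilates no complex eigenvector of a real square matrix $L_0$, then $L_0+Q_0C_0$ has its spectrum in $\{\operatorname{Re}\lambda>0\}$ for some real $Q_0$. Take $L_0=L|_{X^c}$ and $C_0=\Pi\mathcal C|_{X^c}$. Put
$$Q=Q_0\Pi,\qquad \tilde L=L+Q\mathcal C .$$

The operator $\tilde L$ is a sectorial lower-order perturbation of $A$. It is block triangular, because $Q$ takes values in $X^c$. Hence it has no imaginary spectrum, and it has no spectrum in the left half-plane if $\chi=0$. Let $P_s,P_u$ be its spectral projections for the right and left half-planes. By [11, §§1.4–1.5], for some $\kappa>0$ and all $t>0$,
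$$\|e^{-t\tilde L}P_s\|_{X_\alpha\to X_\alpha}+t^\alpha\|e^{-t\tilde L}P_s\|_{X\to X_\alpha}+\|e^{t\tilde L}P_u\|_{X\to X_\alpha}\lesssim e^{-2\kappa t}.$$

The velocity solves
$$\dot w+\tilde Lw=(F'(u)-F'(\bar u))w+Q\mathcal Cw .$$
Choose $\rho_0$ so that $\|F'(u)-F'(\bar u)\|\le\varepsilon$ on $B_{\rho_0}$. Integrate $P_sw$ forward from $t_0$ and $P_uw$ backward from $t_1$. Since $Q$ maps boundedly into $X_\alpha$, we get $y\le Cg+Ty$. Here $g$ is the right side of (8), $C$ is independent of $\varepsilon$, and
$$Ty(t)=C\varepsilon\int_{t_0}^{t_1}(1+|t-s|^{-\alpha})e^{-2\kappa|t-s|}y(s)\,ds .$$
We have $g(s)\le e^{\kappa|t-s|}g(t)$. So for small $\varepsilon$, $Tg\le g/2$, and $T$ has norm at most $\frac12$ in $L^\infty$. Iteration gives $y\le2Cg$. ∎

**Lemma 2.** *If $u\in B_\rho$ and (1) holds on $[t_0,t_1]$, then, uniformly in the solution and the interval,*
$$\int_{t_0}^{t_1}y\lesssim y(t_0)+\chi\,y(t_1)+H(t_0)^\theta . \tag{9}$$

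*Proof.* Where $H>0$, (1) gives $-\dot H\le\Lambda\theta^{-1}y\,(-H^\theta)'$. Where $H=0$, we have $\dot H=0$ almost everywhere. By the Cauchy–Schwarz inequality,
$$\int_{t_0}^{t_1}(-\dot H)^{1/2}\lesssim\Big(H(t_0)^\theta\int_{t_0}^{t_1} y\Big)^{1/2}.$$
Integrate (8) with $h=\Lambda(-\dot H)^{1/2}$ and use Young's inequality. ∎

**Proof of (a).** By (7), after a time shift, $y$ is bounded on $[0,\infty)$. Put
$$G(t)=e^{-\kappa t}+\int_0^\infty e^{-\kappa|t-s|}(-\dot H(s))\,ds,\qquad Z(t)=\int_t^\infty G .$$
Let $t_1\to\infty$ in (8). The Cauchy–Schwarz inequality gives $y^2\lesssim G$, and so $H^{2-2\theta}\lesssim G$. Fubini's theorem gives $Z\le(G+2H)/\kappa$. Since $G$ is bounded,
$$Z^{2-2\theta}\lesssim G=-\dot Z .$$
Thus $Z$ decays exponentially if $\theta=\frac12$, and $Z\lesssim t^{-1/(1-2\theta)}$ otherwise. Finally,
$$\int_t^\infty y\lesssim\int_t^\infty G^{1/2}\lesssim\int_t^\infty(-\dot Z)Z^{\theta-1}\lesssim Z(t)^\theta .$$
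So $u$ converges at the stated rate. The limit is an equilibrium by continuity of the semiflow. ∎

**Proof of (b).** Suppose there is a first time $t_1$ with $\|u(t_1)-\bar u\|_\alpha=r$. For small $\eta$, (7) gives $t_1>2$ and $\|u(1)-\bar u\|_\alpha+y(1)\lesssim\eta$. By (1), $H(1)^{1-\theta}\lesssim\eta$.

If $\chi=1$, apply (7) with an equilibrium within distance $2\eta$ of $u(t_1-1)$. This gives $y(t_1)\lesssim\eta$. In both cases, (9) on $[1,t_1]$ yields $r\lesssim\eta+\eta^{\theta/(1-\theta)}$, which is false for small $\eta$. So $u$ stays in $B_r$. It is global because the existence time is uniform there. ∎

Now suppose that $0$ is the only imaginary spectral point and is semisimple. Let $P$ be its spectral projection, which is a detector. A $C^1$ manifold $\mathcal M\subset D(A)$ with $T_{\bar u}\mathcal M=\ker L$ has a local parametrization $\psi(x)$, $x\in\ker L$, with $P(\psi(x)-\bar u)=x$.

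**Lemma 3.** *Let $\epsilon>0$. If $u\in D(A)$ is close enough to $\bar u$ in $X_\alpha$, and $x=P(u-\bar u)$, then*
$$\|u-\psi(x)\|_\alpha\lesssim\|\Phi(u)\|+\|\Phi(\psi(x))\|,\qquad\|P\Phi(u)\|\le\epsilon\|\Phi(u)\|+C\|\Phi(\psi(x))\| .$$

*Proof.* The vector $\zeta=u-\psi(x)$ lies in $\ker P$, where $L$ is invertible. As $u\to\bar u$,
$$\Phi(u)=\Phi(\psi(x))-L\zeta+o(\|\zeta\|_\alpha). \tag{10}$$
Applying $1-P$ gives the first estimate. Applying $P$ then gives the second. ∎

**Proof of (c).** Let $\delta=\|u-\bar u\|_\alpha$. Shift time so that $u$ stays close to $\bar u$. We may assume $\delta(0)>0$. Lemma 3 and Lemma 1, with detector $P$, give
$$y(t)\lesssim e^{-\kappa t}+\int_0^\infty e^{-\kappa|t-s|}\delta(s)^{N-1}ds .$$
Put $\lambda=\kappa/N$ and $\Delta(t)=\max_{s\ge0}e^{-\lambda|t-s|}\delta(s)$. Then $\Delta\to0$. Since $\delta(s)\le e^{\lambda|t-s|}\Delta(t)$ and $\Delta(t)\ge\delta(0)e^{-\lambda t}$, we obtain $y\lesssim\Delta^{N-1}$. Choose $s_0$ such that $y\le\lambda\Delta/2$ on $[s_0,\infty)$.

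If $s$ realizes the maximum defining $\Delta(t)$, then $\Delta(s)=\delta(s)$. If also $s>s_0$, then $\log\delta$ has Lipschitz constant less than $\lambda$ near $s$, because $|\dot\delta|\le y$. This forces $s=t$, since otherwise moving $s$ towards $t$ would increase the value. Hence, for $t\ge s_0$,
$$\Delta(t)=\max\{\delta(t),C_0e^{-\lambda t}\},\qquad C_0=\max_{s\le s_0}e^{\lambda s}\delta(s).$$

The function $e^{\lambda t}\Delta(t)$ is nondecreasing. If it equals $C_0$ for all $t\ge s_0$, the decay is exponential. Otherwise $\Delta=\delta$ for large $t$. Then $|\dot\delta|\le y\lesssim\delta^{N-1}$, and integration gives the lower bound. ∎

**Remark 1.** In [1] the manifold $\mathcal M$ consists of equilibria, so $\Phi\circ\psi=0$. By Lemma 3, for small $\rho$ every solution is admissible with $\mathcal C=P$, $H=0$ and $\theta=\frac12$. Parts (a) and (b) then give [1, Theorem 1] and the local convergence alternative of [1, Theorem 2]. The instability assertion of the latter is a classical result of Henry [11] and needs no manifold.

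## 3. Critical points of the amended potential

Write $V=V_K$. This function is rational, so it has finitely many critical values on the sphere.

**Proposition 4.** *Every critical point $q$ has order $N\le5$. If $N\ge3$, then:*

*(P1) There is an analytic submanifold $\Gamma\ni q$ with $T_q\Gamma=\ker\operatorname{Hess}V(q)\neq\{0\}$, on which*
$$|\nabla V(\gamma)|\lesssim|\gamma-q|^{N-1},\qquad\limsup_{\Gamma\ni\gamma\to q}\frac{V(\gamma)-V(q)}{|\gamma-q|^N}>0 .$$

*(P2) Either $q$ is an isolated critical point, or $\Gamma$ is open in the sphere and all nearby critical points have order $N$ and zero Hessian.*

Property (P1) rules out (3) for any smaller $N$. So it suffices to prove either (3) with $N=2$, or (3), (P1) and (P2) with some $N\in\{3,4,5\}$. These properties are unchanged by analytic coordinate changes, and by multiplying $V-V(q)$ by a positive analytic function.

Nondegenerate critical points have order $2$. This covers $K=0$, so assume $K\ne0$.

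### 3.1. An exact normal form

Write $J_0=J(q)$ and $a=a(q)$. The gradient of $V$ is the tangential part of $-a(\gamma)^2I\gamma-c$. Thus $q$ is critical exactly when
$$c=a^2Dq,\qquad D=\sigma\,\mathrm{Id}-I,$$
for some $\sigma\in\mathbb R$.

Put $\xi=\gamma-q$ and $l=2Dq\cdot\xi$. Then $J(\gamma)=J_0-l-\xi\cdot D\xi$ and $V-V(q)=\frac{a^2}2(J_0^2/J-J_0-l)$. Therefore
$$V-V(q)=\frac{a^2(J_0+l)}{2J}\,W,\qquad W=\xi\cdot D\xi+\frac{l^2}{J_0+l}. \tag{11}$$

Let $\hat D=4D/J_0$, and write $\hat Dq=dq+b$ with $b\perp q$. Since $c\neq0$, we have $(d,b)\ne(0,0)$. Use stereographic coordinates $z\in q^\perp$, and set
$$r=|z|^2,\qquad\xi=\frac{2(z-rq)}{1+r},\qquad p=b\cdot z-dr .$$
Then $l=J_0p/(1+r)$. Substitution shows that $f=(1+r)^2W/J_0$ equals
$$f=f_2(z)-(1+d)\,r\,(2b\cdot z-dr)-\frac{p^3}{1+r+p},\qquad f_2(z)=z\cdot\hat Dz+(b\cdot z)^2 . \tag{12}$$
It remains to study $f$ when $f_2$ is degenerate. We write $z=(x,y)$ and $b=(b_1,b_2)$ in orthonormal coordinates.

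### 3.2. Proof of Proposition 4 when $f_2$ has rank one

Choose the axes so that $f_2=\mu y^2$ with $\mu\ne0$. Let $g(x)$ be the critical value of $f(x,\cdot)$ near $y=0$. By the Morse lemma with parameters, $f=g(x)\pm Y^2$ in analytic coordinates $(x,Y)$.

If $g\le0$ near $0$, then (3) holds with $N=2$. Otherwise (3), (P1) and (P2) hold with $\Gamma=\{Y=0\}$ and with $N$ equal to the vanishing order of $g$. So we must prove:

> Either $g$ vanishes to order at most $5$, or $g\le0$ near $0$.

The coefficient of $x^3$ in $g$ is $-b_1(b_1^2+2(1+d))$. It vanishes in two cases.

**Case 1: $b_1=0$.** Put $w_0=(1+d)b_2/\mu$, $p_0=b_2w_0-d$ and $\tilde y=y-w_0r$. Then
$$f=\mu\tilde y^2-(1+d)p_0r^2-\frac{(b_2\tilde y+p_0r)^3}{1+r+p}.$$
If $p_0=0$, then $g\equiv0$. In general, on $\tilde y=0$ we have $r=x^2+O(x^4)$ and $\partial_{\tilde y}f=O(x^4)$, so $g=f|_{\tilde y=0}+O(x^8)$. Thus $g=-(1+d)p_0x^4+O(x^6)$. If $d=-1$, then $p_0=1$ and $g=-x^6+O(x^8)$. This proves the claim in Case 1.

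**Case 2: $b_1\ne0$ and $b_1^2=2(k-1)$, where $k=-d>1$.** The function $\tilde f(x,s)=f(x,sx^2)/x^4$ is analytic, and its critical value in $s$ is $g(x)/x^4$. Introduce $(t,w)$ by
$$x=\frac{b_1t\,(1-(k+b_2w)t)}R,\qquad y=\frac{b_1^2t^2w}R,\qquad R=(1-(k+b_2w)t)^2+b_1^2w^2t^2 .$$
The map $(t,w)\mapsto(x,y/x^2)$ is a local diffeomorphism along $t=0$, and it sends $(0,w)$ to $(0,w)$. We have $r=b_1^2t^2/R$ and $p=b_1^2t/R$. Hence (12) becomes $f=b_1^2r^2h$, where
$$h(t,w)=\frac{\mu}{b_1^2}w^2-\frac k2+\frac{\beta+\tau t}{1+\beta t+\tau t^2},$$
$$\beta=-2-2b_2w,\qquad\tau=(k+b_2w)^2+b_1^2(1+w^2).$$
So $\tilde f$ is a positive analytic multiple of $h$. Expand $h=h_0+h_1t+h_2t^2+O(t^3)$, where
$$h_0=\frac\mu{b_1^2}w^2-2b_2w-\frac{k+4}2,\qquad h_1=\tau-\beta^2,\qquad h_2=\beta^3-2\beta\tau .$$
The critical point of $h_0$ is $w_0=b_1^2b_2/\mu$. If $h_0(w_0)\ne0$, then $g$ has order $4$. If $h_0(w_0)=0\ne h_1(w_0)$, then $g$ has order $5$.

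Suppose that both vanish. Then at $w_0$,
$$\frac\mu{b_1^2}w_0^2=b_2w_0=-\frac{k+4}2,\qquad\beta=k+2,\qquad\tau=(k+2)^2,\qquad h_2=-(k+2)^3 .$$
Moreover $w_0\beta'=k+4$, and
$$w_0\tau'=2\big[\tau-k(k+b_2w_0)-b_1^2\big]=k^2+8k+12 .$$
Hence $w_0h_1'=-(k+2)^2$. With $w=w_0(1+\zeta)$, the quadratic part of $h$ at $(0,w_0)$ is
$$-\frac{k+4}2\,\zeta^2-(k+2)^2\,\zeta t-(k+2)^3\,t^2 .$$
Its discriminant is $-(k+2)^3(k+6)<0$, so it is negative definite. Therefore $\tilde f\le0$ near $(0,w_0)$, and $g\le0$ near $0$. This proves the claim.

### 3.3. Proof of Proposition 4 when $f_2=0$

Rotate so that $b=(b_1,0)$, and let $\Gamma$ be a neighbourhood of $q$.

*If $b_1=0$,* then $d\ne0$. We have $f=d(1+d)r^2+O(r^3)$, and $f=-r^3/(1+2r)$ when $d=-1$. So $N=4$ if $d(1+d)>0$. Otherwise $f\le0$ and $N=2$.

*If $b_1\ne0$ and $d=-1$,* then $f=-p^3/(1+r+p)$, and $p$ is a local coordinate. So $N=3$, and the second alternative of (P2) holds.

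*If $b_1\ne0$ and $d\ne-1$,* the cubic part of $f$ is
$$-b_1x\big[(b_1^2+2(1+d))x^2+2(1+d)y^2\big].$$
It is nonzero, so (P1) holds with $N=3$. If $b_1^2+2(1+d)\ne0$, its gradient vanishes only at the origin. Then $|\nabla f|\gtrsim|z|^2$, which gives (3) and (P2).

If instead $b_1^2+2(1+d)=0$, then $d<-1$. Since $f$ is even in $y$,
$$f=f(x,0)+y^2(b_1^3x+O(r)),\qquad f(x,0)=-\tfrac12b_1^2(4-d)x^4+O(x^5).$$
Thus $f_+\lesssim y^2|z|$. For $|y|\le|x|$ we have $|f_y|\gtrsim|xy|$, and for $|y|\ge|x|$ we have $|f_x|\gtrsim y^2$. So
$$|\nabla f|\gtrsim|y||z|\gtrsim f_+^{2/3}.$$
This proves (3) with $N=3$. Nearby critical points must lie on $y=0$, and the formula for $f(x,0)$ shows that the origin is isolated. Proposition 4 is proved. ∎

### 3.4. Finiteness of $\mathcal K$

Let $q$ have order at least $3$. We show that only finitely many values of $|K|=|a|J_0$ are possible. There are three cases.

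**(1) $D$ is invertible.** By (11), a null vector $z\perp q$ of the Hessian satisfies
$$Dz+4J_0^{-1}(Dq\cdot z)Dq=sq$$
for some $s$. Here $s\ne0$, since otherwise $z\parallel q$. Normalize $s=1$, so that $z=D^{-1}q-4J_0^{-1}(Dq\cdot z)q$. Take scalar products with $q$ and $Dq$, and use $J_0=\sigma-q\cdot Dq$. This gives
$$(q\cdot D^{-1}q)(\sigma+3q\cdot Dq)=4 .$$
Put $m_j(\sigma)=c\cdot D^{-j}c$. Since $q=a^{-2}D^{-1}c$ and $a^4=m_2$, the condition reads
$$m_3(\sigma m_2+3m_1)-4m_2^2=0 .$$
The left side is rational in $\sigma$ and is asymptotic to $|c|^2(c\cdot Ic)\sigma^{-5}$ at infinity. So it has finitely many zeros. Each zero determines $a^2$, $q$ and $|K|$.

In the other two cases $\sigma$ is an eigenvalue of $I$. Let $D^+$ be the inverse of $D$ on its range.

**(2) $D$ is singular and $q\in\operatorname{ran}D$.** Then $a^2q=D^+c$ determines $|K|$.

**(3) $q\notin\operatorname{ran}D$.** The orthogonal projection from the sphere to $\operatorname{ran}D$ is a submersion at $q$, and $W$ factors through it. On $\operatorname{ran}D$,
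$$W=\xi\cdot D\xi+l^2/J_0-l^3/J_0^2+O(l^4).$$
If the quadratic part is nondegenerate there, then $N=2$. A null vector must be parallel to the projection of $q$, and one exists exactly when $4q\cdot Dq=-J_0$. In that case $l\ne0$ on the null vector, so $N=3$. Using $q\cdot Dq=\sigma-J_0=a^{-4}c\cdot D^+c$, we then get
$$J_0=\tfrac43\sigma,\qquad K^4=-\tfrac{256}{27}\,\sigma^3\,c\cdot D^+c . \tag{13}$$

This completes the proof of Theorem B(i). ∎

### 3.5. The principal-axis case, and examples

Let $I$ be diagonal and $c=|c|e_3$.

At the poles $q=\pm e_3$ we have $b=0$ and $K^2(\sigma-\lambda_3)=\pm|c|\lambda_3^2$. The Hessian is degenerate exactly when $\sigma=\lambda_i$ for some $i\in\{1,2\}$. Then $d=4(\lambda_i-\lambda_3)/\lambda_3$. By §3.2 (Case 1) and §3.3, $N=4$ if $d(1+d)>0$, and $N=2$ otherwise. This gives (5).

At any other critical point, $q_i\ne0$ for some $i\in\{1,2\}$. Then $\sigma=\lambda_i\ne\lambda_3$, and we are in case (3) of §3.4. So $N\le3$, with equality exactly when $J_0=\frac43\lambda_i$, that is, when
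$$3(\lambda_3-\lambda_i)q_3^2=\lambda_i .$$
Together with $q_3^2<1$ and (13), this gives (6). Conversely, assume (6). The unit vector in the $(e_i,e_3)$-plane with $q_i>0$ and $q_3=-\sqrt{\lambda_i/(3(\lambda_3-\lambda_i))}$ is then a critical point of this kind.

Thus Corollary C follows from Theorem B. Orders $3$ and $4$ occur for $I=\operatorname{diag}(2,2,3)$.

For order $5$, take $K=4$, $q=e_1$ and
$$I=\begin{pmatrix}4&-\frac12&-\frac12\\[2pt]-\frac12&\frac{25}8&\frac14\\[2pt]-\frac12&\frac14&\frac{25}8+\frac1{41}\end{pmatrix},\qquad c=\Big(-\frac98,\frac12,\frac12\Big).$$
Then $J_0=4$, $a=1$, $\sigma=\frac{23}8$, $d=-\frac98$, $b=(\frac12,\frac12)$ and $f_2=-y^2/41$. This is Case 2 of §3.2, with
$$w_0=-\tfrac{41}8,\qquad h_0(w_0)=0,\qquad h_1(w_0)=-\tfrac{113}{128}\neq0 .$$
So $N=5$. By Gershgorin's theorem the eigenvalues of $I$ lie in $[\frac{19}8,5]$. Their sum exceeds $10$, so the strict triangle inequalities hold. In both examples, the standing assumption on $I$ holds for any sufficiently small cavity near the origin. Together with part (iii), proved below, this gives Theorem B(iv).

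## 4. The dynamics: proof of Theorem B(ii) and (iii)

### 4.1. Eventual regularity

Let $\mathbb P$ be the Helmholtz projection and let $S=-\nu\mathbb P\Delta$ be the Stokes operator in $L^2_\sigma$. The adjoint of $m$ is $m^*\eta=\mathbb P(\eta\times x)$. It is injective, because $\operatorname{curl}(\eta\times x)=2\eta$. The fluid equation is
$$\dot v+m^*\dot\omega+Sv+\mathbb P(v\cdot\nabla v+2\omega\times v)=0 . \tag{14}$$

The assumption on $I$ gives $\|m^*I^{-1/2}\|<1$. So $B=1-m^*I^{-1}m$ is self-adjoint and positive definite. Substituting $\omega=I^{-1}(M-mv)$ turns (14) into
$$B\dot v+Sv+\mathbb P(v\cdot\nabla v)=g(u),$$
$$g(u)=-m^*I^{-1}(c\times\gamma-\omega\times M)-2\mathbb P(\omega\times v).$$
Here $u=(v,M,\gamma)\in X=L^2_\sigma\times\mathbb R^6$, and $g$ is a continuous polynomial on $X$.

The operator $B^{-1}S$ is self-adjoint and positive for the scalar product $(B\cdot,\cdot)$, and it has compact resolvent. By interpolation, its fractional powers of order at most one have the same domains as those of $S$. Take $A=B^{-1}S\oplus\mathrm{Id}$ and $\alpha=\frac78$. Since $D(S^\alpha)\subset H^1_0\cap L^\infty$, system (2) has the form of §1.2 with $F$ a quadratic polynomial, and (S) holds. Strong solutions satisfy $\dot E=-\nu\|\nabla v\|_2^2$.

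The next lemma is essentially known when $c$ lies on a principal axis [1, 4]. The argument does not need that restriction.

**Lemma 5.** *A strong solution with constant energy is steady. Every weak solution is strong for large $t$, and its orbit is then relatively compact in $X_\alpha$. Its limit set consists of steady states.*

*Proof.* Constant energy gives $v=0$. By (14), $\dot\omega=0$. Hence $M$ and $c\times\gamma=\omega\times M$ are constant. Since $c\ne0$ and $|\gamma|=1$, the continuous function $\gamma$ takes at most two values, so it is constant.

For a weak solution, the energy inequality shows that $u$ is bounded in $X$ and that $\int_0^\infty\|\nabla v\|_2^2<\infty$. Let $s$ be a time from which the energy inequality holds and at which $\|\nabla v(s)\|_2\le1$. We have
$$\|v\cdot\nabla v'\|_2\lesssim\|S^\alpha v\|_2\,\|S^{1/2}v'\|_2 .$$
So the Duhamel map is a contraction in the Fujita–Kato norm $\sup_t\big(\|u\|_{1/2}+(t-s)^{3/8}\|u\|_\alpha\big)$ on an interval $[s,s+2\tau]$, with $\tau$ independent of $s$. This gives a strong solution $\tilde u$ with $\tilde u(s)=u(s)$, uniformly bounded in that norm. In particular $\tilde v\in L^2_tL^\infty_x$. Maximal $L^2$-regularity then gives $\tilde v\in H^1_tL^2_x\cap L^2_tH^2_x$.

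We show that $u=\tilde u$ by Serrin's argument. The equations for $M$ and $\gamma$ give
$$\frac d{dt}\big(\tfrac12M\cdot I^{-1}M-c\cdot\gamma\big)=-(g(u),v).$$
So the energy inequality reads
$$\tfrac12(Bv,v)\Big|_s^t+\nu\int_s^t\|\nabla v\|_2^2\le\int_s^t(g(u),v).$$
Add the corresponding equality for $\tilde v$, and subtract the two equations tested against each other's solutions. For $z=v-\tilde v$ this gives
$$\tfrac12(Bz,z)(t)+\nu\int_s^t\|\nabla z\|_2^2\le\int_s^t\Big(\|\tilde v\|_\infty\|z\|_2\|\nabla z\|_2+C\|u-\tilde u\|_X^2\Big).$$
Combine this with the equations for $M$ and $\gamma$. Gronwall's inequality gives $u=\tilde u$.

For every large $t$, such a time $s$ exists in $(t-2\tau,t-\tau)$. Thus $u$ is eventually strong and bounded in $X_\alpha$. Compactness of the resolvent makes the orbit relatively compact [11, Theorem 3.3.6]. The limit set is invariant and $E$ is constant on it, so the first assertion applies. ∎

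### 4.2. Estimates at fixed momentum

Fix $K$. On the invariant manifold $\{|\gamma|=1,\ M\cdot\gamma=K\}$, write $M=a(\gamma)I\gamma+n$ with $n\perp\gamma$. Then
$$E=\tfrac12(Bv,v)+\tfrac12n\cdot I^{-1}n+V(\gamma),\qquad\omega=a(\gamma)\gamma+I^{-1}(n-mv). \tag{15}$$
Let $\iota(\gamma)$ be the state with $v=0$ and $n=0$. Let $q$ be a critical point of $V$, and put $\bar u=\iota(q)$.

In a local analytic chart for $(\gamma,n)$, the system has the form of §1.2 on $L^2_\sigma\times\mathbb R^4$, with smooth $F$. From now on $X$, $A$, $\Phi$ and $L$ refer to this reduced equation. For $u\in D(A)$, dotted quantities denote the rates of change determined by $\Phi(u)$.

**Lemma 6.** *For $u\in D(A)$ near $\bar u$ in $X_\alpha$, and $\gamma$ near $q$,*
$$\|v\|_{H^2}+|n|+|\nabla V(\gamma)|\lesssim\|\Phi(u)\|,\qquad\|\Phi(\iota(\gamma))\|\lesssim|\nabla V(\gamma)| . \tag{16}$$
*The map $\Psi(u)=S^{-1/2}(v+m^*\omega)$ satisfies*
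$$\|\Psi'(u)\Phi(u)\|_2\lesssim\|\nabla v\|_2, \tag{17}$$
*and $\mathcal C=\Psi'(\bar u)$ is a detector.*

*Proof.* Testing (14) with $v$ gives $\|\nabla v\|_2\lesssim\|\Phi(u)\|$. Since $v$ is bounded in $L^\infty$, (14) then gives $\|Sv\|_2\lesssim\|\Phi(u)\|$. By (15),
$$\dot\gamma=\gamma\times I^{-1}(n-mv),\qquad\dot M=\gamma\times\nabla V(\gamma)+O(|n|+\|v\|_2).$$
The map $n\mapsto\gamma\times I^{-1}n$ is injective on $\gamma^\perp$, because $J(\gamma)>0$. This proves the first part of (16). At $\iota(\gamma)$ we have $\dot\gamma=0$, $\dot M=\gamma\times\nabla V$ and $B\dot v=-m^*I^{-1}\dot M$, which proves the second part. Applying $S^{-1/2}$ to (14) gives (17).

Suppose that $-Lw=\lambda w$ and $\mathcal Cw=0$. Let $v,\eta,\xi$ be the variations of the fluid velocity, of $\omega$ and of $\gamma$ determined by $w$. Then $v+m^*\eta=0$, so the linearization of (14) reduces to
$$Sv+2a(q)\mathbb P(q\times v)=0 .$$
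Testing with $\bar v$ and taking real parts gives $v=0$. Hence $\eta=0$, and the variation of $M$ vanishes. The remaining linearized equations and the constraint give
$$c\times\xi=0,\qquad\lambda\xi+a(q)\,q\times\xi=0,\qquad q\cdot\xi=0 .$$
If $\xi\ne0$, then $\xi$ is a multiple of $c$. It follows that $q\perp c$ and $a(q)=0$. But then $K=0$, and the critical points of $V_0$ are parallel to $c$. This contradiction shows that $w=0$. ∎

**Lemma 7.** *The operator $L$ has no nonzero imaginary eigenvalue. Moreover,*
$$\ker L^2=\ker L=\iota'(q)\ker\operatorname{Hess}V(q).$$

*Proof.* Linearizing the two estimates in (16) identifies $\ker L$. By (15), $E'(\bar u)=0$, and $\ker L$ lies in the null space of the symmetric form $\mathcal Q=E''(\bar u)$.

Let $v_w$ denote the fluid component of $w\in D(A)$. Expand the identity $E'(u)\Phi(u)=-\nu\|\nabla v\|_2^2$ and the estimate (17) at $\bar u$. For real $w$ this gives
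$$\mathcal Q(w,Lw)=\nu\|\nabla v_w\|_2^2,\qquad\|\mathcal CLw\|_2\lesssim\|\nabla v_w\|_2 .$$

Suppose that $Lw=i\lambda w$ with $\lambda\in\mathbb R\setminus\{0\}$. Adding the first identity for the real and imaginary parts of $w$ gives $v_w=0$. So $\mathcal Cw=0$, and hence $w=0$.

If $Lw\in\ker L$, then $\mathcal Q(w,Lw)=0$. So $v_w=0$ and $\mathcal CLw=0$. Since $\mathcal C$ is a detector, $Lw=0$. ∎

Let $N=N(q)$ and $H=E-E(\bar u)$. By (3), (15) and (16),
$$H_+^{1-1/N}\lesssim\|\Phi(u)\|$$
near $\bar u$. By (17) and the continuity of $\Psi'$, solutions in a small ball $B_\rho$ satisfy
$$\|\mathcal C\dot u\|\le\varepsilon\|\dot u\|_\alpha+\Lambda(-\dot H)^{1/2}.$$
Therefore **every solution with $E\ge E(\bar u)$ is admissible, with $\theta=1/N$.**

If $N\ge3$, then (P1), (16) and Lemma 7 show that Theorem A(c) applies with $\mathcal M=\iota(\Gamma)$.

### 4.3. Proof of Theorem B(ii)

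By Lemma 5, a weak solution has a limit point $\bar u=\iota(q)$, and its distance to the steady states with momentum $K$ tends to zero. For large $t$ its energy decreases to $E(\bar u)$, so it is admissible.

Apply Theorem A(b) from a late time at which $u$ is close to $\bar u$, and then apply Theorem A(a). It follows that $u\to\bar u$ in $X_\alpha$. The rate is exponential if $N=2$, and $O(t^{-1/(N-2)})$ otherwise.

If the convergence is exponential, then $\|\dot u\|_\alpha$ also decays exponentially, by (7). If it is not, Theorem A(c) gives
$$\|u-\bar u\|_\alpha\asymp t^{-1/(N-2)},\qquad\|\dot u\|_\alpha\lesssim t^{-1-1/(N-2)} .$$
By (16), $v$ and $n$ are then of lower order than $u-\bar u$. Hence $|\omega-\bar\omega|+|\gamma-q|\asymp\|u-\bar u\|_\alpha$.

It remains to estimate the fluid velocity. We already have
$$\|\partial_tv\|_\infty+|\dot\omega|+\|v\|_{H^2}\lesssim\|\dot u\|_\alpha .$$
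The Stokes estimate $\|v\|_{W^{2,p}}\lesssim\|Sv\|_p$ for $1<p<\infty$ [14, Theorem IV.6.1], applied to (14), gives
$$\|v\|_{W^{2,p}}\lesssim\|\dot u\|_\alpha+\|v\|_\infty\|\nabla v\|_p .$$
Use this first with $p=6$, where $H^2\subset W^{1,6}$. Then use it for any finite $p$, since $W^{2,6}\subset W^{1,\infty}$. We obtain $\|v\|_{W^{2,p}}\lesssim\|\dot u\|_\alpha$. ∎

### 4.4. Proof of Theorem B(iii)

Let $N=N(q)\ge3$, and let $P$ be the spectral projection onto $\ker L$. We use the centre manifold theorem [13, Chapter 2]. It provides a $C^2$ map
$$U(x)=\bar u+x+\varphi(x)\in D(A),\qquad P\varphi=0,\quad\varphi(0)=0,\quad\varphi'(0)=0,$$
defined near $0\in\ker L$, such that $U(x(t))$ is a solution whenever $\dot x=G(x):=P\Phi(U(x))$.

Let $\psi$ parametrize $\mathcal M=\iota(\Gamma)$ as in Lemma 3. Since $\Phi(U(x))=U'(x)G(x)$, that lemma gives
$$\|\Phi(U(x))\|_\alpha+\|U(x)-\psi(x)\|_\alpha\lesssim\|\Phi(\psi(x))\|\lesssim|x|^{N-1}. \tag{18}$$
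By (15) and (P1), $E'(\psi(x))=O(|x|^{N-1})$. Hence
$$H(U(x))=H(\psi(x))+O(|x|^{2N-2}).$$
Since $2N-2>N$, (P1) provides points $x_j\to0$ with $H(U(x_j))>0$.

Fix a small closed ball $\mathcal B\subset\ker L$ about $0$, such that $U(\mathcal B)\subset B_\rho$ and $H=0$ at all equilibria in $U(\mathcal B)$. The backward orbit of $x_j$ must reach $\partial\mathcal B$. Otherwise, by the first assertion of Lemma 5, its backward limit set would contain an equilibrium with $H>0$.

Let $x_j'$ be the first point at which it does so, at time $-T_j$. Since $|G(x)|\lesssim|x|$, we have $T_j\to\infty$. Along a subsequence, $x_j'\to x'\in\partial\mathcal B$. The forward orbit $x(t)$ of $x'$ stays in $\mathcal B$, and $H\ge0$ along it.

The point $x'$ is not an equilibrium. Indeed, (9) on the orbit segment from $x_j'$ to $x_j$ gives
$$|x_j'-x_j|\lesssim|G(x_j')|+|G(x_j)|+H(U(x_j'))^{1/N}.$$
If $x'$ were an equilibrium, the right side would tend to $0$. The left side tends to the radius of $\mathcal B$.

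By Theorem A(a), $U(x(t))$ converges to a steady state $U(x_\infty)=\iota(q')$. By (P2), $N(q')=N$. Moreover,
$$|G(x)|\lesssim\|\Phi(\psi(x))\|\lesssim|x-x_\infty|^2 .$$
If $q$ is isolated, then $x_\infty=0$ and this follows from (18). Otherwise $\Gamma$ is open, $\psi(x_\infty)=\iota(q')$ and $\operatorname{Hess}V(q')=0$, so it follows from (18) and (16).

Since the orbit is not constant, integration gives $|x(t)-x_\infty|\gtrsim1/t$ for large $t$. The convergence is therefore not exponential, and part (ii) yields (4). This completes the proofs of Theorem B and Corollary C. ∎
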